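\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage{algorithm,algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newcommand{\R}{\mathcal{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\adj}{\operatorname{adj}}

\title{Polynomial Lower Bounds for Dial-a-Ride Problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The dial-a-ride problem (DaRP) asks for a shortest non-preemptive route on which a vehicle of capacity $\lambda$ serves $m$ requests among $n$ locations. The best published approximation ratio for it, and for the closely related Steiner $k$-forest problem (S$k$F), is $\widetilde O(n^{1/4})$. Only subpolynomial hardness has been known for the DaRP. The polynomial lower bounds for the S$k$F all come from stars, where the exponent $3-2\sqrt2\approx0.1716$ is attained by an algorithm.

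We prove two lower bounds. First, under the planted dense subgraph conjecture, the DaRP is hard to approximate within $n^{1-\sqrt3/2-\eps}\approx n^{0.134}$, so a polynomial ratio is unavoidable. Second, and unconditionally, every constant level of the Sherali--Adams hierarchy has integrality gap $n^{\tau-\eps}$ for both problems on trees of bounded depth, where $\tau=2/(5+4\sqrt2)\approx0.1877$. Hence the hierarchy that achieves the exponent $3-2\sqrt2$ on stars cannot achieve it in general metrics. In terms of the number of requests, we obtain a gap of $m^{1/7-\eps}$.
\end{abstract}

\section{Introduction}

An instance of the \emph{dial-a-ride problem} (DaRP) consists of a metric $w$ on a set $V$ of $n$ locations, a depot, a vehicle of capacity $\lambda$, and a set $\R$ of $m$ requests. A request is an object that must be carried from its source to its destination. We seek a shortest route that serves every request and never has more than $\lambda$ objects on board. We study the \emph{non-preemptive} version, in which an object stays on the vehicle until it is delivered. The multi-vehicle problem (mDaRP) contains the DaRP, so our lower bounds apply to it too.

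The \emph{Steiner $k$-forest problem} (S$k$F) asks for a lightest forest that connects the endpoints of at least $k$ requests. An approximation for the S$k$F gives one for the DaRP at a loss of $O(\log^2n)$ \citep{GHNR}. On a star with unit edges, the S$k$F is the \emph{smallest $k$-edge subgraph problem} (S$k$ES), which asks for a smallest vertex set inducing $k$ edges of a graph \citep{HJ}.

We address two questions. Is a polynomial ratio necessary for the DaRP? If so, is the star already the hardest metric?

\subsection{Related Work}

\textbf{Algorithms.}
The first nontrivial ratio for the DaRP was $\widetilde O(\sqrt\lambda)$ \citep{CR}. \citet{GHNR} obtained $O(\min\{\sqrt n,\sqrt\lambda\}\log^2n)$. \citet{ZXa} gave the ratios $O(\sqrt{n\log n})$ and $O(m^{1/4}\log^{1/2}m)$ for the mDaRP and asked whether $\sqrt n$ can be beaten. \citet{C26} answered this for the DaRP and the S$k$F with the ratio $n^{0.3+\eps}$, which \citet{ZXb} improved to $\widetilde O(n^{1/4})$.

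The S$k$ES has an $O(n^{3-2\sqrt2+\eps})$-approximation, which rounds a constant level of the Sherali--Adams hierarchy \citep{CDK}. \citet{C26} points to this result as a reason to expect better algorithms for the S$k$F.

\textbf{Lower bounds.}
The exponent $3-2\sqrt2$ is the \emph{log-density threshold} of the S$k$ES. It is optimal under the planted dense subgraph conjecture \citep{BCCFV,CDK}, and \citet{CM} proved a matching Sherali--Adams gap on random graphs. In terms of the number of edges, their gap is at most $m^{1/8}$. The S$k$F inherits these bounds, and we know of no stronger ones for it.

The conditional hardness does not transfer to the DaRP, because a vehicle must serve all requests and not just one hidden dense set. The first superconstant bounds for the non-preemptive DaRP are due to \citet{ZXb}. They exclude the ratio $n^{1/(\log\log n)^c}$ under ETH and every ratio $n^{o(1)}$ under Gap-ETH.

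\subsection{Our results}

We answer the first question under a standard conjecture, and the second for the Sherali--Adams hierarchy.

\begin{enumerate}
\item Under the planted dense subgraph conjecture, the DaRP has no polynomial-time $n^{1-\sqrt3/2-\eps}$-approximation, even when all distances are equal (Theorem~\ref{thm:hard}). To our knowledge, this is the first polynomial inapproximability bound in $n$ for the problem. With the known algorithms, it shows that the best possible ratio is $n^{\Theta(1)}$ under the conjecture.

\item Let $\tau=2/(5+4\sqrt2)\approx0.1877$. Every constant level of the Sherali--Adams hierarchy has gap at least $n^{\tau-\eps}$ for the DaRP and the S$k$F (Theorem~\ref{thm:gap}). This holds even if the relaxation is also given the number of requests that the solution routes through each vertex. Since $\tau>3-2\sqrt2$, trees are polynomially harder than stars for this hierarchy. A second choice of parameters gives the gap $m^{1/7-\eps}$.
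\end{enumerate}

The first result is conditional, and the second concerns a class of relaxations rather than all algorithms. We do not close the remaining distance to $n^{1/4}$.

The first proof hides the unknown dense subgraph among many decoys from the same distribution. A good route must find most decoys, and by symmetry it also finds the real one. Turning one dense subgraph into many is also the aim of the quasi-polynomial reductions of \citet{CDGT} for graph partitioning, which use a different construction.

The second proof rests on a new family of instances. Locations come in groups with identical requests, and each group is scattered over a tree. The fractional solution can exploit the groups, but an integral solution cannot. The form of our fractional solution, an optimum over small supersets, follows \citet{CM}, and its damping factor follows \citet{BCGVZ}. The counting of extensions goes back to \citet{Spencer}.

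\section{Preliminaries}

Both proofs use a large parameter $\rho$, the intended gap, which is polynomially related to $n$. We write $f\lesssim g$ for $f\le g\cdot(\log\rho)^{O(1)}$. The abbreviation w.h.p.\ means with probability $1-o(1)$. We denote the optimal value by $\OPT$. Whether the vehicle must return to the depot changes $\OPT$ by at most a factor of $2$.

\begin{lemma}[\citealp{Hoeffding,MU}]\label{lem:tail}
Let $Z$ be a sum of independent Bernoulli or hypergeometric variables. Then $\Pr[Z\ge6\,\mathbb EZ+z]\le2^{-z}$ for every $z>0$.
\end{lemma}

We use this lemma with a union bound. Suppose that such a sum $Z_{P,Q}$ is given for all subsets $P,Q$, not both empty, of ground sets of size $\rho^{O(1)}$. There are $\rho^{O(i)}$ pairs with $|P|+|Q|=i$. Hence, w.h.p., all pairs satisfy
\begin{equation}\label{eq:union}
Z_{P,Q}\le6\,\mathbb EZ_{P,Q}+O\bigl((|P|+|Q|)\log\rho\bigr).
\end{equation}

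\begin{lemma}\label{lem:pieces}
If a feasible route is cut into $z$ consecutive pieces, then all but at most $z\lambda$ requests are picked up and delivered within one piece.
\end{lemma}
\begin{proof}
Every other request is on board at the end of some piece.
\end{proof}

\textbf{The conjecture.}
An \emph{$(a,q)$-copy} is a random graph $G(a,q)$ placed on a uniformly random set of $a$ of the $n$ vertices.

\begin{conjecture}[Planted dense subgraph; see \citealp{CM}]\label{conj}
Fix $0<\alpha<\beta<1$ and $0<c\le1/2$, and let $a=\lfloor n^c\rfloor$. No randomized polynomial-time algorithm distinguishes, with constant advantage, the \emph{null} graph $G(n,n^{-\alpha})$ from its union with an independent $(a,a^{-\beta})$-copy, called the \emph{planted} graph.
\end{conjecture}

For $c<1/2$, low-degree polynomials provably fail at this task \citep{DMW}. Some authors let the copy replace the edges on its vertex set. For our parameters this changes the density of the copy by a factor of $1+o(1)$, which does not affect the proof.

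\textbf{The relaxations.}
An instance is \emph{rooted} if its metric is a tree whose root $o$ is the depot and lies on the path of every request. Let $w_v$ be the weight of the edge from $v\ne o$ to its parent. Let $\R(v)$ be the set of requests whose paths contain $v$. For $\R'\subseteq\R$, let $w(\R')$ be the weight of the union of their paths.

We use a variable $x_e$ for each request and a variable $x_v$ for each vertex $v\ne o$, and we put $x_o=1$. The basic constraints are
\begin{equation}\label{eq:basic}
0\le x\le1,\qquad x_e\le x_v\ \text{ for }e\in\R(v),\qquad x_v\le x_u\ \text{ for }u\text{ the parent of }v.
\end{equation}
For sets $S,T$ of variables, let $x_{S,T}=\prod_{u\in S}x_u\prod_{u\in T}(1-x_u)$. A \emph{level-$r$ solution} of a linear system \citep{SA} is a linear functional $\pE$ on polynomials of degree at most $r+1$, taken modulo $x_u^2=x_u$. It must satisfy $\pE[1]=1$, and $\pE[g\cdot x_{S,T}]\ge0$ for every constraint $g\ge0$ and all $S,T$ with $|S|+|T|\le r$.

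\begin{itemize}
\item The level-$r$ relaxation of the S$k$F minimizes $\pE[\sum_vw_vx_v]$ over level-$r$ solutions of \eqref{eq:basic} and $\sum_ex_e\ge k$.
\item The level-$r$ relaxation of the DaRP minimizes $z\,\pE[\sum_vw_vx_v]$ over $z\ge0$ and level-$r$ solutions of \eqref{eq:basic} and $\sum_ex_e\le\lambda$, subject to $z\,\pE[x_e]\ge1$ for every request $e$.
\end{itemize}
The \emph{gap} is $\OPT$ divided by the value of the relaxation.

The second relaxation is a linear program in the values $z\,\pE[\cdot]$. It describes $z$ \emph{batches}, each of which picks up at most $\lambda$ objects and then delivers them, and $\pE$ averages over the batches. Some route of weight $O(\log m)\cdot\OPT$ consists of batches \citep{GHNR}, so the value is always $O(\log m)\cdot\OPT$. At the top level, the relaxation is the set cover program over batches and has gap $O(\log m)$. A polynomial gap is therefore caused by the bound on $r$ alone.

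\section{Polynomial Hardness of the DaRP}

The difficulty in reducing from Conjecture~\ref{conj} is that almost all edges of a planted graph are noise. These edges are expensive to serve, so a good route may ignore the planted copy. We therefore add independent copies until they supply most of the requests.

Fix $\eps\in(0,1)$, and set
\begin{gather*}
\rho=n^{1/(4+2\sqrt3)}=n^{1-\sqrt3/2},\qquad a=\lfloor\rho^{1+\sqrt3}\rfloor,\qquad q=a^{-\sqrt3/(1+\sqrt3)},\qquad p=\rho^{-3-\sqrt3+\eps/2},\\
\ell=\lceil n^2p/a\rceil,\qquad\lambda=\lceil a^2q\rceil,\qquad s=\lfloor a\rho^{1-\eps/2}\rfloor,\qquad\Delta=\log^2n.
\end{gather*}
We have $a\le\sqrt n$, and $p=n^{-\alpha}$ with $\alpha<\sqrt3/(1+\sqrt3)$. Thus Conjecture~\ref{conj} applies to $G(n,p)$ and an $(a,q)$-copy. Direct calculation gives
\begin{equation}\label{eq:par}
aq=\Theta(\rho),\qquad\ell(a/n)^2q=\Theta(\rho p),\qquad s\rho p=O(1),\qquad sa/n\le1.
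\end{equation}

Call a graph \emph{heavy} if it has a nonempty subgraph of minimum degree greater than $\Delta$, and \emph{light} otherwise. Repeatedly deleting a vertex of degree at most $\Delta$ decides which case holds. It also shows that a light graph on $u$ vertices has at most $\Delta u$ edges.

Suppose that a polynomial-time algorithm $\mathcal A$ returns, with probability at least $2/3$, a route of weight at most $\rho^{1-\eps}\cdot\OPT$ whenever all distances equal $1$. Algorithm~\ref{alg} uses it as a subroutine.

\begin{algorithm}[t]
\caption{A test for a planted copy}\label{alg}
\begin{algorithmic}[1]
\Require A graph $G$ on $\{1,\dots,n\}$.
\State Sample independent $(a,q)$-copies $H_1,\dots,H_\ell$.
\State Create one request for each edge of the simple graph $G\cup H_1\cup\dots\cup H_\ell$, directed toward its larger endpoint.
\State Run $\mathcal A$ on these requests with unit distances, depot $1$, and capacity $\lambda$.
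\State Cut the route into pieces of $s-1$ moves, the last of which may be shorter. Let $X_1,\dots,X_z$ be the sets of locations visited by the pieces.
\State \Return ``planted'' if some $G[X_j]$ is heavy, and ``null'' otherwise.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:null}
On a null graph, Algorithm~\ref{alg} returns ``null'' w.h.p.
\end{lemma}
\begin{proof}
By \eqref{eq:union} and \eqref{eq:par}, w.h.p.\ every set $X$ of at most $s$ vertices induces at most $6p|X|^2+O(|X|\log n)=O(|X|\log n)$ edges of $G$. So no such set induces a heavy graph.
\end{proof}

The next lemma shows that a route cannot become efficient by taking a few requests from each of many copies.

\begin{lemma}\label{lem:light}
Let $H_0,\dots,H_\ell$ be independent $(a,q)$-copies. The following hold w.h.p.
\begin{enumerate}
\item[(a)] Every copy has between $a^2q/4$ and $a^2q$ edges, and every pair of vertices is an edge of $O(\log n)$ copies.
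\item[(b)] For every set $X$ of at most $s$ vertices, the light graphs among $H_0[X],\dots,H_\ell[X]$ have $\lesssim|X|$ edges in total.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Chernoff bounds, since a fixed pair lies in $O(\rho p)=o(1)$ copies in expectation.

For (b), let $V_i$ be the vertex set of $H_i$. By \eqref{eq:union} and $sa/n\le1$, w.h.p.\ every set $C$ of indices and every $X$ with $|X|\le s$ satisfy
\[
\sum_{i\in C}|V_i\cap X|\le6|C|+O\bigl((|C|+|X|)\log n\bigr).
\]
Take $C=\{i:|V_i\cap X|\ge\Delta\}$. The left side is at least $\Delta|C|$, so it absorbs the terms containing $|C|$ and is $O(|X|\log n)$. Hence the light graphs $H_i[X]$ with $i\in C$ have $O(\Delta|X|\log n)$ edges in total.

Each $H_i[X]$ with $i\notin C$ has fewer than $\Delta^2$ edges. The number of copies with at least one edge inside $X$ is a sum of independent indicators. Its mean is at most $(\ell+1)|X|^2(a/n)^2q$, which is $O(|X|)$ by \eqref{eq:par}. By \eqref{eq:union}, this number is $O(|X|\log n)$ for all $X$ simultaneously.
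\end{proof}

\begin{lemma}\label{lem:planted}
On a planted graph, Algorithm~\ref{alg} returns ``planted'' with probability at least $2/3-o(1)$.
\end{lemma}
\begin{proof}
Write $G=G_0\cup H_0$, where $G_0$ is a null graph and $H_0$ is the planted copy. Call $H_i$ \emph{exposed} if some $H_i[X_j]$ is heavy. It suffices to show that $H_0$ is exposed with the stated probability.

Assume that Lemma~\ref{lem:light} holds, that $G_0$ has $O(n^2p)=O(\ell a)$ edges, and that $\mathcal A$ succeeds. This has probability at least $2/3-o(1)$. Each copy has at most $\lambda$ edges and can be served with $2a$ moves, by visiting its vertices once for pickups and once for deliveries. Each edge of $G_0$ can be served with two moves. Thus $\OPT=O(\ell a)$, and the route has $O(\ell a\rho^{1-\eps})$ moves. It follows that
\[
z=O(\ell\rho^{-\eps/2})\qquad\text{and}\qquad\sum_j|X_j|=O(\ell a\rho^{1-\eps}).
\]

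We count the edges of unexposed copies, with multiplicity. By Lemma~\ref{lem:light}(b), $\lesssim\ell a\rho^{1-\eps}$ of them lie inside some $X_j$. By Lemmas~\ref{lem:pieces} and~\ref{lem:light}(a), the others number $O(z\lambda\log n)\lesssim\ell a\rho^{1-\eps/2}$. Every copy has $\Omega(a\rho)$ edges, so only $o(\ell)$ copies are unexposed. The expected fraction of exposed copies is therefore at least $2/3-o(1)$.

The copies $H_0,\dots,H_\ell$ are independent and identically distributed, and the input of $\mathcal A$ is a symmetric function of them. Hence they all have the same probability of being exposed.
\end{proof}

Lemmas~\ref{lem:null} and~\ref{lem:planted} give the following result. By Markov's inequality, it also covers ratios that hold in expectation.

\begin{theorem}\label{thm:hard}
Assume Conjecture~\ref{conj}. For every fixed $\eps>0$, the DaRP has no randomized polynomial-time $n^{1-\sqrt3/2-\eps}$-approximation algorithm, even when all distances equal $1$.
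\end{theorem}

\section{A Gap Above the Log-Density Threshold}

We first describe the idea. On a star, a random graph gives the gap $\rho$ with $\rho^{3+\theta+2/\theta}$ vertices, where $\theta$ controls the density. The choice $\theta=\sqrt2$ yields the exponent $3-2\sqrt2$.

To use fewer locations, we replace each vertex by a \emph{group} of leaves with identical requests. A solution that takes whole groups obtains part of its degree for free. The random graph on the groups can then be smaller, and we save a factor of $\rho^{1/2}$ in the number of locations.

On a star, an integral solution would use the groups just as well, and the gap would shrink. We prevent this by scattering each group over a tree. An integral solution that takes many leaves from each of many groups must then enter too many subtrees. The fractional solution behaves as if its groups lay in a few common subtrees.

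\subsection{The Instance}

Fix $\theta\in[1,2]$, $\eps\in(0,1/2)$, and an integer $L\ge4/\eps$. Define
\begin{gather*}
\gamma=1+\theta,\qquad\sigma=\frac1{2\theta},\qquad A=1+\frac2\theta,\qquad K=A+1=\frac{2\gamma}\theta,\\
N=\gamma A-\frac12=\frac52+\theta+\frac2\theta,\qquad M=\gamma K-1=3+2\theta+\frac2\theta,\\
t_j=\frac2\theta+\frac jL,\qquad\nu_j=\gamma t_j-1\qquad(0\le j\le L).
\end{gather*}
Note that $t_L=A$, $N=\gamma(A-\sigma)+\sigma$, and $M=N+\gamma(1-\sigma)+\sigma$.

The tree has a root $o$, a left side, and a right side. Each side is built independently as follows.
\begin{enumerate}
\item The root has $\lceil\rho^{\nu_0}\rceil$ children on this side. They are the \emph{nodes} of level $0$, also called \emph{top nodes}. Every node of level $j<L$ has $\lceil\rho^{\gamma/L}\rceil$ children of level $j+1$. So level $j$ has $(1+o(1))\rho^{\nu_j}$ nodes.
\item The side has $\lceil\rho^{\gamma(A-\sigma)}\rceil$ \emph{groups}, which are labels and not vertices. For every group $c$ and every node $u$ of level $L$, independently with probability $\rho^{\sigma-\nu_L}$, we attach to $u$ a \emph{leaf} $(c,u)$ that belongs to $c$.
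\end{enumerate}
Each pair of a left group and a right group is \emph{adjacent} independently with probability $\rho^{-K}$. For each adjacent pair, there is a request from every leaf of the left group to every leaf of the right group.

For a vertex $v$, we put
\[
(t(v),\nu(v))=\begin{cases}(0,0)&\text{if $v$ is the root},\\(t_j,\nu_j)&\text{if $v$ is a node of level $j$},\\(A,N)&\text{if $v$ is a leaf}.\end{cases}
\]
The edge above $v\ne o$ has weight $w_v=\rho^{-t(v)}$. This is a rooted instance of depth $L+2$.

For sets $P,Q$ of groups on opposite sides, let $\adj(P,Q)$ be the number of adjacent pairs between them. For a set $U$ of nodes, let $\Gamma(U)$ be the set of groups with a leaf below $U$.

\begin{lemma}\label{lem:typical}
The following hold w.h.p.
\begin{enumerate}
\item[(a)] Every group has $(1\pm o(1))\rho^\sigma$ leaves and is adjacent to $(1\pm o(1))\rho^{\gamma(1-\sigma)}$ groups. Every node of level $L$ has $(1\pm o(1))\rho^{1/2}$ leaves. Hence every node $v$ has $\Theta(\rho^{N-\nu(v)})$ leaves below it, $n=\Theta(\rho^N)$, and $m=\Theta(\rho^M)$.
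\item[(b)] All sets $P,Q$ of groups on opposite sides satisfy $\adj(P,Q)\lesssim|P|+|Q|+\rho^{-K}|P||Q|$.
\item[(c)] For all sets $P$ of groups and $U$ of level-$j$ nodes on the same side, the groups of $P$ have $\lesssim|P|+|U|+\rho^{\sigma-\nu_j}|P||U|$ leaves below $U$.
\item[(d)] For all sets $P$ of groups and $U$ of level-$j$ nodes on opposite sides, we have $\adj(P,\Gamma(U))\lesssim|P|+|U|+\rho^{N-\nu_j-K}|P||U|$.
\end{enumerate}
\end{lemma}
\begin{proof}
The three counts in (a) are binomial with polynomially large means, so Chernoff bounds apply. Parts (b) and (c) are instances of \eqref{eq:union}. For (d), condition on the leaves. Then $|\Gamma(U)|=O(|U|\rho^{N-\nu_j})$ by (a), and $\adj(P,\Gamma(U))$ is a sum of independent indicators. Apply \eqref{eq:union} to the pairs $(P,U)$.
\end{proof}

From now on we assume that these properties hold and that $\rho$ is sufficiently large.

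\subsection{Integral Solutions Are Expensive}

\begin{lemma}\label{lem:sound}
Every set $\R'$ of requests with $w(\R')\le\rho^{1-\eps}$ satisfies $|\R'|\le\rho^{K-\eps/2}$.
\end{lemma}
\begin{proof}
Call a vertex \emph{used} if it lies on the path of a request in $\R'$. By the weight bound, at most $\rho^{t_j+1-\eps}$ nodes of level $j$ and at most $\rho^{K-\eps}$ leaves are used.

Divide the groups that have a used leaf into $O(\log\rho)$ buckets. Each bucket has a value $\alpha\in[0,\sigma]$, and each of its groups has between $\rho^\alpha$ and $2\rho^\alpha$ used leaves. Some two buckets $P$ and $Q$ on opposite sides, with values $\alpha$ and $\beta$, satisfy
\begin{equation}\label{eq:bucket}
|\R'|\lesssim\rho^{\alpha+\beta}\adj(P,Q).
\end{equation}
Let $X$ and $Y$ be their sets of used leaves. Then $|X|=\Theta(\rho^\alpha|P|)$ and $|Y|=\Theta(\rho^\beta|Q|)$, and both sizes are at most $\rho^{K-\eps}$. By symmetry, we may assume $|P|\le|Q|$.

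We first show that a bucket with many used leaves per group is small:
\begin{equation}\label{eq:own}
\alpha\ge\eps/4\quad\Longrightarrow\quad|X|\lesssim\rho^{A+(\sigma-\alpha)/\theta-3\eps/4}.
\end{equation}
Let $j$ be the smallest index with $t_j\ge(2+\sigma-\alpha)/\theta$, and let $U$ be the set of used level-$j$ nodes on the side of $P$. Then $\nu_j-t_j=\theta t_j-1\ge1+\sigma-\alpha$, and so $\rho^{\sigma-\nu_j}|U|\le\rho^{\alpha-\eps}$. Lemma~\ref{lem:typical}(c) gives
\[
|X|\lesssim|P|+|U|+\rho^{\alpha-\eps}|P|\le|U|+\bigl(\rho^{-\eps/4}+\rho^{-\eps}\bigr)|X|.
\]
Hence $|X|\lesssim|U|\le\rho^{t_j+1-\eps}$. Since $t_j\le(2+\sigma-\alpha)/\theta+\eps/4$, this proves \eqref{eq:own}. The same statement holds for $\beta$ and $Y$.

By \eqref{eq:bucket} and Lemma~\ref{lem:typical}(b),
\begin{equation}\label{eq:two}
|\R'|\lesssim\rho^\alpha|Y|+\rho^{-K}|X||Y|\le\rho^\alpha|Y|+\rho^{K-2\eps}.
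\end{equation}
We show that $|\R'|\lesssim\rho^{K-3\eps/4}$ in each of three cases, which proves the lemma.

\textbf{Case 1: $\alpha<\eps/4$.} Then $\rho^\alpha|Y|\le\rho^{K-3\eps/4}$, and \eqref{eq:two} applies.

\textbf{Case 2: $\beta\ge\eps/4$.} By \eqref{eq:own} for $Y$, we have $\rho^\alpha|Y|\lesssim\rho^{A+\sigma+\sigma/\theta-3\eps/4}$. Since $\sigma+\sigma/\theta\le1$, \eqref{eq:two} applies again.

\textbf{Case 3: $\alpha\ge\eps/4>\beta$.} Let $j$ be the largest index with $t_j\le A-\alpha$, and let $U$ be the set of used level-$j$ nodes on the side of $Q$. Then $Q\subseteq\Gamma(U)$. By \eqref{eq:bucket} and Lemma~\ref{lem:typical}(d),
\[
|\R'|\lesssim\rho^{\eps/4}\Bigl(|X|+\rho^\alpha|U|+|X|\cdot\rho^{N-\nu_j-K}|U|\Bigr).
\]
The first two terms in the parentheses are at most $\rho^{K-\eps}$. For the third, we use $N-\nu_j=\gamma(A-t_j)+\frac12$ and $A-t_j\le\alpha+\eps/4$ to obtain
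\[
\rho^{N-\nu_j-K}|U|\le\rho^{\theta(A-t_j)+1/2-\eps}\le\rho^{\theta\alpha+1/2-\eps/2}.
\]
Since $\theta\ge1$, we have $(\sigma-\alpha)/\theta+\theta\alpha\le\theta\sigma=\frac12$. By \eqref{eq:own}, the third term is therefore $\lesssim\rho^{A+1-5\eps/4}\le\rho^{K-\eps}$.
\end{proof}

\subsection{The Fractional Solution}

Fix a level $r$ and a constant $\delta\in(0,1)$. We construct a level-$r$ solution of \eqref{eq:basic} together with
\begin{equation}\label{eq:reg}
\rho^{K-t(v)-\delta}\,x_v\ \le\ \sum_{e\in\R(v)}x_e\ \le\ \rho^{K-t(v)+\delta}\,x_v\qquad\text{for every vertex }v.
\end{equation}
For $v=o$, this says that about $\rho^K$ requests are selected. For the other vertices, it says that these requests are spread evenly over about $\rho^{t(v)}$ vertices of each level. We will use the constants
\[
\eta=\frac\delta{4(L+2)},\qquad B=\Bigl\lceil\frac{8(L+2)(r+2)}\eta\Bigr\rceil+2(L+2),\qquad\kappa=2^{-(r+3)}.
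\]

\subsubsection{Patterns and Their Prices}

An \emph{item} is a group or a node. A set $F$ of items is \emph{closed} if it contains the parent of each of its nodes of positive level. The \emph{links} of $F$ are the leaves $(c,u)$ with $c,u\in F$ and the adjacent pairs of groups in $F$.

We define $d(F)$, $D(F)$, and $\pi(F)=D(F)-d(F)$ by summing the following values over the items and links of $F$.
\begin{center}
\begin{tabular}{lccc}
\toprule
&$d$&$D$&$\pi$\\
\midrule
group&$A-\sigma$&$\gamma(A-\sigma)$&$\theta+3/2$\\
top node&$2/\theta$&$\nu_0$&$1$\\
other node&$1/L$&$\gamma/L$&$\theta/L$\\
leaf&$\sigma-A$&$\sigma-\nu_L$&$-(1+\theta)$\\
adjacent pair&$-2/\theta$&$-K$&$-2$\\
\bottomrule
\end{tabular}
\end{center}
The instance contains about $\rho^{D(F)}$ sets of the same shape as $F$ in expectation. The solution that we imitate would contain about $\rho^{d(F)}$ of them. We call $\pi(F)$ the \emph{price} of $F$.

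Let $\operatorname{lv}(F)$ and $\operatorname{top}(F)$ be the numbers of leaves and top nodes of $F$. Checking each row of the table gives the identity on which the construction rests:
\begin{equation}\label{eq:key}
D(F)=\gamma\,d(F)+\tfrac12\operatorname{lv}(F)-\operatorname{top}(F).
\end{equation}
The last two terms have a nonnegative sum if every top node has two leaves below it. The other top nodes can be removed.

\begin{lemma}\label{lem:prune}
Let $F$ be closed, and let $u\in F$ be a top node with at most one leaf of $F$ below it. Deleting $u$ and its descendants from $F$ does not increase the price.
\end{lemma}
\begin{proof}
The deleted nodes have positive prices. If a leaf is lost, they include one node from each level. These have total price $1+\theta$, which cancels the price of the leaf.
\end{proof}

A \emph{pattern} is an abstract closed set of items, with their sides, levels, parents, and links specified. The functions $d$, $D$, and $\pi$ apply to patterns as well. A \emph{placement} maps the items of a pattern injectively to items of the instance, preserving sides, kinds, levels, and parents. Let $F_0$ be a closed subset of a pattern $F$, and fix a placement of $F_0$. An \emph{extension} is a placement of $F$ that agrees with it and maps every link not contained in $F_0$ to a link of the instance.

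\begin{lemma}\label{lem:ext}
The following hold w.h.p.
\begin{enumerate}
\item[(a)] Every closed set $F$ of at most $B$ items has $\pi(F)\ge0$.
\item[(b)] Let $F$ be any pattern with at most $B$ items, and let $F_0\subseteq F$ be closed. Every placement of $F_0$ has at most $\rho^{\eta/2}\max_{F'}\rho^{D(F)-D(F')}$ extensions, where $F'$ ranges over the closed sets with $F_0\subseteq F'\subseteq F$.
\end{enumerate}
\end{lemma}
\begin{proof}
There are $O(1)$ patterns with at most $B$ items.

For (a), a pattern $F$ occurs $O(\rho^{D(F)})$ times in expectation. So w.h.p.\ every closed set of at most $B$ items has $D\ge0$. By Lemma~\ref{lem:prune}, we may assume that every top node of $F$ has at least two leaves of $F$ below it. Then \eqref{eq:key} gives $d(F)\le D(F)/\gamma$, and hence $\pi(F)\ge(1-1/\gamma)D(F)\ge0$.

For (b), fix $F$, $F_0$, and the placement of $F_0$. Let $Z$ be the number of extensions, and let $\mu$ be the maximum in the statement. For a constant $b$, the moment $\mathbb E[Z^b]$ is a sum over sequences $f_1,\dots,f_b$ of placements of $F$ that agree with the given one.

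Given $f_1,\dots,f_{i-1}$, let $F'$ consist of $F_0$ and the items that $f_i$ maps into their images. This set is closed. There are $O(1)$ choices for $F'$ and its image. Place the remaining items, with parents before children. Each has at most $2\rho^x$ possible images, where $x$ is its $D$-value. Every link not contained in $F'$ has an endpoint outside the earlier images. It is therefore present independently of the earlier links, with probability $\rho^x$, where $x$ is its $D$-value.

Summing over $f_i$ thus contributes a factor of $O(\mu)$, and $\mathbb E[Z^b]=O(\mu^b)$. Markov's inequality gives $\Pr[Z>\rho^{\eta/2}\mu]=O(\rho^{-b\eta/2})$. For a sufficiently large constant $b$, we can take a union bound over the $\rho^{O(B)}$ placements of $F_0$.
\end{proof}

We assume from now on that Lemma~\ref{lem:ext} holds too.

\subsubsection{The Values of the Variables}

We identify variables with requests and non-root vertices. For a set $S$ of variables, let $\overline S$ consist of $S$, the endpoints of its requests, and all non-root ancestors of the vertices so obtained. These are the variables that \eqref{eq:basic} forces to $1$ when $S$ is selected.

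Let $I(S)$ be the closed set formed by the nodes of $\overline S$ and the groups of the leaves of $\overline S$. We write $I(v)$ and $I(e)$ for singletons, and $I(o)=\emptyset$. A request $e$ is determined by $I(e)$, and $|I(e)|=2(L+2)$. The table gives, for every vertex $v$ and request $e$,
\begin{equation}\label{eq:prices}
\pi(I(v))=\nu(v)-t(v)\qquad\text{and}\qquad\pi(I(e))=2\theta+1=M-K.
\end{equation}

For $|S|\le r+2$, define
\[
\phi(S)=\min\bigl\{\pi(F)+\eta|F|:\ F\text{ closed},\ I(S)\subseteq F,\ |F|\le B\bigr\},\qquad y_S=\kappa^{|\overline S|}\rho^{-\phi(S)}.
\]
We set $\pE[\prod_{u\in S}x_u]=y_S$ and extend linearly. The function $\phi$ is nondecreasing, and $y_S$ depends only on $\overline S$. By Lemma~\ref{lem:ext}(a), $y_\emptyset=1$.

Every item has price at most $4-\eta$, and links have negative prices. By Lemma~\ref{lem:ext}(a), a minimizer $F$ for $S$ satisfies $\eta|F|\le\phi(S)\le4|I(S)|\le8(L+2)(r+2)$. Consequently,
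\begin{equation}\label{eq:room}
|F\cup I(e)|\le B\qquad\text{for every request }e.
\end{equation}

The next two lemmas give the two sides of \eqref{eq:reg}. In both, $S$ is a set of at most $r+1$ variables, and $v$ is either the root or a vertex in $S$.

\begin{lemma}\label{lem:upper}
We have $\sum_{e\in\R(v)}\rho^{-\phi(S\cup\{e\})}\le\rho^{K-t(v)+\eta}\,\rho^{-\phi(S)}$.
\end{lemma}
\begin{proof}
Choose a minimizer $F_e$ for each $S\cup\{e\}$. Call $e,e'\in\R(v)$ equivalent if some isomorphism between the patterns of $F_e$ and $F_{e'}$ fixes $I(S)$ pointwise and maps $I(e)$ onto $I(e')$. There are $O(1)$ classes, and $\phi(S\cup\{e\})$ is constant on each class.

Fix a class and a member $e$, and let $F=F_e$. Distinct members give distinct extensions of $I(S)$ to the pattern of $F$. By Lemma~\ref{lem:ext}(b), the class has at most $\rho^{\eta/2+D(F)-D(F')}$ members, for some closed $F'$ with $I(S)\subseteq F'\subseteq F$. Since $F'$ is a candidate in the definition of $\phi(S)$,
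\[
\phi(S\cup\{e\})=\pi(F)+\eta|F|\ge\phi(S)+\pi(F)-\pi(F').
\]
So the class contributes at most $\rho^{\eta/2+d(F)-d(F')}\rho^{-\phi(S)}$ to the sum. It remains to prove that $d(F)-d(F')\le K-t(v)$. We do this in two steps, through the set $F''=F'\cup I(e)$.

\textbf{Step 1: $d(F)\le d(F'')$.} The set $F''\subseteq F$ is a candidate for $S\cup\{e\}$, so $\pi(F)\le\pi(F'')$.

Consider a top node $u\in F\setminus F''$. None of its descendants lies in the closed set $F''$. If $u$ had at most one leaf of $F$ below it, Lemma~\ref{lem:prune} would give a candidate with fewer items and no larger price, contradicting the choice of $F$. Thus $u$ has at least two leaves of $F$ below it, and they are not leaves of $F''$. It follows that $\operatorname{lv}(F)-\operatorname{lv}(F'')\ge2(\operatorname{top}(F)-\operatorname{top}(F''))$. By \eqref{eq:key},
\[
0\ge\pi(F)-\pi(F'')\ge\theta\bigl(d(F)-d(F'')\bigr).
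\]

\textbf{Step 2: $d(F'')-d(F')\le K-t(v)$.} Let $(c,u)$ be an endpoint of $e$ that equals $v$ or lies below $v$, and let $(c',u')$ be the other endpoint. We add their items to $F'$ one endpoint at a time. Links have negative $d$-values, so we may ignore any of them.

First add $c$ and the path to $u$. Since $I(v)\subseteq F'$, the new nodes contribute at most $A-t(v)$. If $c$ is new, then so is the leaf $(c,u)$, and their values cancel. So $d$ increases by at most $A-t(v)$.

Next add $c'$ and the path to $u'$. The new nodes contribute at most $A$. If $c'$ is new, then the leaf $(c',u')$ and the adjacent pair $cc'$ are new, and $d$ increases by at most $A-2/\theta=1$. If $c'$ is old and $u'$ is new, then the leaf is new, and $d$ increases by at most $\sigma\le1$. If both are old, nothing changes.

The total increase is at most $A-t(v)+1=K-t(v)$.
\end{proof}

\begin{lemma}\label{lem:lower}
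Let $T$ be a set of at most $r$ variables that is disjoint from $\overline S$. There are $\Omega(\rho^{M-\nu(v)})$ requests $e\in\R(v)$ such that $T$ is disjoint from $\overline{S\cup\{e\}}$ and
\[
\phi(S\cup\{e\})\le\phi(S)+(M-K)-(\nu(v)-t(v))+\delta/2.
\]
\end{lemma}
\begin{proof}
Let $F$ be a minimizer for $S$. The set $F^*=F\cup I(T)$ is closed, contains $I(v)$, and has $O(1)$ items. We count the requests $e\in\R(v)$ with $I(e)\cap F^*=I(v)$, using Lemma~\ref{lem:typical}.

If $v$ is a leaf, it is the first endpoint. Otherwise we choose a leaf below $v$, on the left side if $v=o$. Its group and its ancestors strictly below $v$ must avoid $F^*$. This excludes $O(1)$ children of $v$ and $O(1)$ leaves at each node of level $L$, so there are $\Omega(\rho^{N-\nu(v)})$ choices.

Next we choose an adjacent group outside $F^*$, in $\Omega(\rho^{\gamma(1-\sigma)})$ ways. Finally we choose a leaf of that group whose top node is outside $F^*$. By Lemma~\ref{lem:typical}(c), a group has $\lesssim1$ leaves below any one top node, so there are $\Omega(\rho^\sigma)$ choices. The product of the three counts is $\Omega(\rho^{M-\nu(v)})$.

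Let $e$ be such a request. If a variable $u\in T$ belonged to $\overline{\{e\}}$, then $I(u)\subseteq I(e)\cap F^*=I(v)$. So $u$ would be $v$ or an ancestor of $v$, and hence lie in $\overline S$, a contradiction.

By \eqref{eq:room}, the set $F\cup I(e)$ is a candidate for $S\cup\{e\}$. Its new items are those of $I(e)\setminus I(v)$. Its new links include all links of $I(e)$ that are not links of $I(v)$, and any further links only lower the price. Hence its price is at most $\pi(F)+\pi(I(e))-\pi(I(v))$. The claim follows from \eqref{eq:prices} and $\eta|I(e)|=\delta/2$.
\end{proof}

\begin{lemma}\label{lem:SA}
The functional $\pE$ is a level-$r$ solution of \eqref{eq:basic} and \eqref{eq:reg}. Moreover, $\pE[\sum_vw_vx_v]=O(\rho^{2\delta})$, and $\pE[x_e]\ge\rho^{K-M-\delta}$ for every request $e$.
\end{lemma}
\begin{proof}
For $|S|+|T|\le r+2$, let $y_{S,T}=\pE[x_{S,T}]=\sum_{J\subseteq T}(-1)^{|J|}y_{S\cup J}$. We claim that
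\begin{equation}\label{eq:ie}
y_{S,T}=0\ \text{ if }T\cap\overline S\ne\emptyset,\qquad\text{and}\qquad\tfrac12y_S\le y_{S,T}\le\tfrac32y_S\ \text{ otherwise}.
\end{equation}
If $u\in T\cap\overline S$, the terms for $J$ and $J\cup\{u\}$ cancel. Otherwise every nonempty $J$ enlarges $\overline S$, so $y_{S\cup J}\le\kappa y_S$. There are at most $2^{r+2}=1/(2\kappa)$ such terms, which proves \eqref{eq:ie}.

Now let $|S|+|T|\le r$. The bounds $0\le x\le1$, multiplied by $x_{S,T}$, follow from \eqref{eq:ie}. Every other constraint of \eqref{eq:basic} has the form $x_{u'}\le x_u$ with $u\in\overline{\{u'\}}$. It holds because
\[
y_{S\cup\{u\},T}-y_{S\cup\{u'\},T}=y_{S\cup\{u\},T}-y_{S\cup\{u,u'\},T}=y_{S\cup\{u\},T\cup\{u'\}}\ge0.
\]

For \eqref{eq:reg}, let $S'=S\cup\{v\}$, or $S'=S$ if $v=o$. For $e\in\R(v)$ we have $y_{S\cup\{e\},T}=y_{S'\cup\{e\},T}$. If $T$ meets $\overline{S'}$, all terms of the multiplied constraint vanish. Otherwise, \eqref{eq:ie} and Lemma~\ref{lem:upper} give
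\[
\sum_{e\in\R(v)}y_{S'\cup\{e\},T}\le\tfrac32\rho^{K-t(v)+\eta}\,y_{S'}\le\rho^{K-t(v)+\delta}\,y_{S',T}.
\]
Adding a request enlarges $\overline{S'}$ by at most $2L+5$ variables. So \eqref{eq:ie} and Lemma~\ref{lem:lower} give
\[
\sum_{e\in\R(v)}y_{S'\cup\{e\},T}\ge\Omega\bigl(\rho^{K-t(v)-\delta/2}\bigr)\,y_{S'}\ge\rho^{K-t(v)-\delta}\,y_{S',T}.
\]

For the objective, \eqref{eq:reg} implies $w_v\pE[x_v]\le\rho^{\delta-K}\sum_{e\in\R(v)}\pE[x_e]$. Every request passes through $2(L+2)$ non-root vertices, and $\sum_e\pE[x_e]\le\rho^{K+\delta}$. Summing over $v$ gives the bound $2(L+2)\rho^{2\delta}$.

Finally, the candidate $I(e)$ and \eqref{eq:prices} show that $\phi(\{e\})\le M-K+\delta/2$. Hence $\pE[x_e]\ge\kappa^{2L+5}\rho^{K-M-\delta/2}\ge\rho^{K-M-\delta}$.
\end{proof}

\subsection{The Integrality Gap}

We now take $\delta=\eps/4$ and compare Lemmas~\ref{lem:sound} and~\ref{lem:SA}.

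\textbf{The S$k$F.} Let $k=\lfloor\rho^{K-\delta}\rfloor$. By \eqref{eq:reg} for $v=o$, the functional $\pE$ is feasible, with value $O(\rho^{2\delta})$. Since $k>\rho^{K-\eps/2}$, Lemma~\ref{lem:sound} gives $\OPT>\rho^{1-\eps}$. The gap is $\Omega(\rho^{1-2\eps})$.

\textbf{The DaRP.} Let $\lambda=\lceil\rho^{K+\delta}\rceil$. The functional $\pE$ with $z=\rho^{M-K+\delta}$ is feasible and has value $O(\rho^{M-K+3\delta})$.

View an optimal route as a walk in the tree. Every edge has weight at most $1$, so we can cut the walk into $z'\le2\,\OPT/\rho^{1-\eps}+1$ pieces of weight at most $\rho^{1-\eps}$. A piece that picks up and delivers a request traverses its whole path. By Lemma~\ref{lem:sound}, each piece does so for at most $\lambda$ requests. Lemma~\ref{lem:pieces} then gives $m\le2z'\lambda$. Since $m/\lambda\to\infty$, we obtain
\[
\OPT=\Omega\bigl(\rho^{1-\eps}m/\lambda\bigr)=\Omega\bigl(\rho^{1-\eps+M-K-\delta}\bigr).
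\]
The gap is again $\Omega(\rho^{1-2\eps})$.

By Lemma~\ref{lem:typical}(a), $\rho=\Theta(n^{1/N})=\Theta(m^{1/M})$. The choice $\theta=\sqrt2$ gives $N=\frac52+2\sqrt2$, and the choice $\theta=1$ gives $M=7$. Rescaling $\eps$ yields our main result.

\begin{theorem}\label{thm:gap}
Let $\tau=2/(5+4\sqrt2)$. For every fixed $\eps>0$ and $r\ge1$, there are arbitrarily large rooted instances of the DaRP and of the S$k$F, on trees of depth $O(1/\eps)$, for which the level-$r$ relaxation has gap at least $n^{\tau-\eps}$. There are also such instances with gap at least $m^{1/7-\eps}$. Both bounds remain valid when the constraints \eqref{eq:reg} are added to the relaxation and lifted.
\end{theorem}

The algorithm of \citet{CDK} for stars guesses the size and the degrees of an optimal solution and lifts the resulting constraints. The constraints \eqref{eq:reg} prescribe this information at every level of the tree, so such guessing does not remove the gap.

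\section{Conclusion}

We have shown that the DaRP requires a polynomial approximation ratio under the planted dense subgraph conjecture. We have also shown that the log-density threshold of stars does not govern general metrics: for constant levels of the Sherali--Adams hierarchy, the exponent of the DaRP and the S$k$F is at least $2/(5+4\sqrt2)$ rather than $3-2\sqrt2$.

Two questions remain. The first is whether some algorithm attains the ratio $n^{\tau+\eps}$. We suspect so, but we have no proof. The second is whether the exponent $\tau$ can be derived from a standard hardness assumption, which would extend the separation between trees and stars to all polynomial-time algorithms.

\end{document}
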